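\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}

\theoremstyle{definition}
\newtheorem{numbered}[equation]{}

\newcommand{\tv}[1]{[\![\,#1\,]\!]}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\mathsf{Spec}}

\begin{document}

\title{A short proof of the representation theorem for mv-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dubuc and Poveda recovers an arbitrary mv-algebra from its
prime spectrum, a sheaf of mv-chains over a compact space, by taking global
sections. We give a short and self-contained proof, which does without the
usual gluing by the Chinese remainder theorem. \emph{An inequality at two
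prime ideals, together with compactness, exhibits each global section as a
finite supremum of finite infima of elements of the algebra.} The model is
the Kakutani--Stone argument for lattices of continuous functions, which in a
sheaf gives an equality instead of an approximation.
\end{abstract}

\maketitle

{\sc preface}

The prerequisites are Tychonoff's theorem and a few rules of calculation
from the first two sections of the book \cite{COM}. These rules are listed in
section \ref{background}, and everything else that we use is proved. No
result of sheaf theory is assumed.

\tableofcontents

{\sc introduction.}

The prime ideals $P$ of an mv-algebra $A$ form a space $Z_A$, with the
coZariski topology, and the chains $A/P$ are the fibers of a sheaf $E_A$ over
it. Dubuc and Poveda proved in \cite{DP} (3.8 and 3.12) that \emph{$Z_A$ is
compact and the canonical morphism $A \to \Gamma(Z_A, E_A)$ is an
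isomorphism.} We prove the same statement, with no restriction on $A$
(theorem \ref{main}).

Injectivity is a classical result of Chang \cite{Ch}, and the problem is
surjectivity. In \cite{DP} it is reduced to a \emph{pushout-pullback lemma},
which is proved with polyhedra for finitely presented algebras and then
carried to all algebras by filtered colimits. That lemma also follows from
the Chinese remainder theorem, due to Keimel for lattice-ordered groups
(\cite{BKW} 10.6.3) and proved for mv-algebras by Ferraioli and Lettieri
(\cite{FL} 2.6). Yang \cite{Y} and Schwartz \cite{Sch} base the corresponding
representation of abelian lattice-ordered groups on Keimel's result; see
\cite{Mar} for this history. There are also proofs within larger theories,
namely Stone--Priestley duality \cite{GGM}, soft sheaves \cite{GG} and
integral rigs \cite{CMZ}. An earlier representation theorem in universal
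algebra which applies to mv-algebras is found in \cite{GV}.

The simplest earlier proof known to us combines Chang's result and the
compactness of $Z_A$ with the short proof of the Chinese remainder theorem
in \cite{DP2}. A section is described by finitely many elements of $A$ on a
finite cover, and three steps follow:
\begin{enumerate}
\item[(i)] Agreement on each overlap is converted into a congruence, because
ideals are intersections of prime ideals.
\item[(ii)] Two simultaneous congruences are solved by an explicit term.
\item[(iii)] One passes from two congruences to any finite number by
induction, because the lattice of ideals is distributive.
\end{enumerate}
In our proof there are no overlaps to consider, and (i) and (iii) are not
needed. Of (ii) there remains one inequality at two prime ideals, which is
solved by a single subtraction. We call this the \emph{two-point lemma}. An
infimum and a supremum then produce the required element. In particular,
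surjectivity no longer depends on Chang's result, nor on the identities
\ref{rules}~(\ref{disjoint}) behind it.

The ingredients have known sources. The infimum followed by a supremum is
the argument of Kakutani \cite{K} and Stone \cite{St} for the lattice form of
the Stone--Weierstrass theorem. Its counterpart in universal algebra is the
Baker--Pixley theorem \cite{BP}. For infinitary versions and the connection
with sheaves see Vaggione \cite{V}, and also \cite{GV} and the recent
\cite{Cam}. Correcting an element by subtracting a member of an ideal is a
device already present in the gluing terms of \cite{DP}, \cite{DP2} and
\cite{CMZ}. Compactness is proved with Hochster's patch topology \cite{Ho}.
What we contribute is the observation that continuity of a section gives
directly the one-sided condition that the Kakutani--Stone argument needs, and
the short proof that results.

Sections \ref{background} and \ref{spectrum} contain the definitions. In
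section \ref{representation} we deduce the theorem from the two-point lemma
and the compactness lemma, which are proved in sections \ref{twopoints} and
\ref{compacts}. In section \ref{consequences}, which the theorem does not
depend on, we recover the two principal lemmas of \cite{DP}. An appendix
gives the standard proof of Chang's result.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and notation} \label{background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All the facts in this section are in \cite{COM}, sections 1.1 and 1.2.

\begin{numbered} \label{rules} {\bf MV-algebras.}
Let $(A, \oplus, \neg, 0)$ be an mv-algebra. Write $1 = \neg 0$,
$\;x \ominus y = \neg(\neg x \oplus y)$,
$\;d(x,y) = (x \ominus y) \oplus (y \ominus x)$, and $nx$ for the sum of $n$
copies of $x$.
\begin{enumerate}
\item The relation $x \leq y \iff x \ominus y = 0$ is a lattice order with
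bounds $0$ and $1$, for which $\oplus$ is monotone. The operations $\wedge$
and $\vee$ are given by terms, so morphisms preserve them.

\item We have $x \ominus 0 = x$, and $d(x,y) = 0 \iff x = y$.

\item \label{exchange}
We have
$\;x \ominus y \leq z \iff x \leq y \oplus z \iff x \ominus z \leq y$.

\item \label{disjoint}
(Used only in the appendix.) We have
$(x \ominus y) \wedge (y \ominus x) = 0$, and $u \wedge v = 0$ implies
$nu \wedge nv = 0$ for all $n$.
\end{enumerate}
\end{numbered}

\begin{numbered} \label{ideals} {\bf Ideals and prime ideals.}
\begin{enumerate}
\item \label{idealdef}
A subset $I \subset A$ is an \emph{ideal} when $0 \in I$, $\;y \leq x \in I$
implies $y \in I$, and $x, y \in I$ implies $x \oplus y \in I$. The least
ideal containing an element $a$ is written $(a)$.

\item An ideal $I$ has a quotient morphism $A \to A/I$, $x \mapsto [x]_I$,
with kernel $I$. Thus
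$$
[x]_I \leq [y]_I \iff x \ominus y \in I, \qquad
[x]_I = [y]_I \iff d(x,y) \in I.
$$

\item \label{primedef}
An ideal $P$ is \emph{prime} when $1 \notin P$ and, for all $x, y \in A$, at
least one of $x \ominus y$, $\,y \ominus x$ lies in $P$. This says that $A/P$
is an \emph{mv-chain}, that is, nontrivial and totally ordered. Directly from
the definition, an ideal which contains a prime ideal is prime or is all
of~$A$.
\end{enumerate}
\end{numbered}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The prime spectrum} \label{spectrum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{numbered} \label{construction}
{\bf Construction of $\Spec_A$} (\cite{DP}, section 2).
Let $Z_A$ be the set of prime ideals of $A$, and put
$W_a = \{P \in Z_A \mid a \in P\}$. Since $W_0 = Z_A$ and
$W_a \cap W_b = W_{a \oplus b}$, these sets are a base for a topology, called
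\emph{coZariski}.

Let $E_A$ be the disjoint union of the chains $A/P$, with its projection
$\pi: E_A \to Z_A$. For $a \in A$ define $\wh{a}: Z_A \to E_A$ by
$\wh{a}(P) = [a]_P$. The sets $\wh{a}(W_b)$ cover $E_A$, and
$$
\wh{a}(W_b) \cap \wh{c}(W_e) = \wh{a}(W_{b \oplus e \oplus d(a,c)}),
$$
so they are a base for a topology. The map $\pi$ is continuous and open, and
it is injective on each open set $\wh{a}(Z_A)$. Hence it is a local
homeomorphism. This sheaf of mv-chains is the \emph{prime spectrum}
$\Spec_A$.
\end{numbered}

\begin{numbered} \label{sections} {\bf Global sections.}
Consider functions $\sigma, \tau: Z_A \to E_A$ whose values at each $P$ lie
in $A/P$. We write $\tv{\sigma = \tau}$ and $\tv{\sigma \leq \tau}$ for the
sets of points at which the indicated relation holds. Since
$$
\sigma^{-1}(\wh{a}(W_b)) = \tv{\wh{a} = \sigma} \cap W_b,
$$
the function $\sigma$ is continuous exactly when all the sets
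$\tv{\wh{a} = \sigma}$ are open. It is then called a \emph{global section}.

We have $\tv{\wh{a} = \wh{c}} = W_{d(a,c)}$, so each $\wh{c}$ is continuous,
and the global sections are the functions which agree with some $\wh{c}$ near
each point. Therefore they form an mv-algebra $\Gamma(Z_A, E_A)$ under the
pointwise operations, and $a \mapsto \wh{a}$ is a morphism.
\end{numbered}

\begin{observation} \label{open} $ $

a) If $U \subset Z_A$ is open, $P \in U$, and $R \supset P$ is a prime ideal,
then $R \in U$.

b) For $a \in A$ and a global section $\sigma$, the sets
$\tv{\wh{a} = \sigma}$ and $\tv{\wh{a} \leq \sigma}$ are open.
\end{observation}
\begin{proof}
Part a) is clear for the basic sets $W_a$. In b), the first set is open by
\ref{sections}, and the second is the union over $c \in A$ of the open sets
$\tv{\wh{c} = \sigma} \cap W_{a \ominus c}$.
\end{proof}

For continuous real functions the sets in b) need not be open. This is why
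the Stone--Weierstrass theorem needs an $\varepsilon$ and the proof below
does not.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The representation theorem} \label{representation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Injectivity will come from the following fact, proved in the appendix.

\begin{proposition}[Chang] \label{chang}
If $J$ is an ideal of $A$ and $a \notin J$, there is a prime ideal
$P \supset J$ with $a \notin P$.
\end{proposition}

Surjectivity will come from two lemmas, proved in sections \ref{twopoints}
and \ref{compacts}.

\begin{lemma}[two-point lemma] \label{twopoint}
Given a global section $\sigma$ and $P, Q \in Z_A$, there is $a \in A$ such
that $\;\wh{a}(P) = \sigma(P)\;$ and $\;\wh{a}(Q) \leq \sigma(Q)$.
\end{lemma}

\begin{lemma}[compactness lemma] \label{compact}
Each set $W_a$ is compact. In particular, $Z_A = W_0$ is compact.
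\end{lemma}

\begin{theorem}[Representation Theorem] \label{main}
For every mv-algebra $A$, the space $Z_A$ is compact, and
$$
\eta: A \longrightarrow \Gamma(Z_A, E_A), \qquad a \mapsto \wh{a},
$$
is an isomorphism of mv-algebras.
\end{theorem}
\begin{proof}
Compactness is lemma \ref{compact}. If $\wh{a} = \wh{b}$, then $d(a,b)$ lies
in every prime ideal. By \ref{chang} with $J = \{0\}$ it is zero, so $a = b$.
It remains to show that a global section $\sigma$ is in the image of $\eta$.

Fix $P \in Z_A$, and let $a$ range over the elements with
$\wh{a}(P) = \sigma(P)$. The sets $\tv{\wh{a} \leq \sigma}$ are open, and by
lemma \ref{twopoint} they cover $Z_A$. Choose a finite subcover, given by
$a_1, \ldots, a_n$, and put $e_P = a_1 \wedge \cdots \wedge a_n$. Then
$$
\wh{e_P}(P) = \sigma(P), \qquad \wh{e_P} \leq \sigma
\;\text{ on all of } Z_A.
$$

Now let $P$ vary. The open sets $\tv{\wh{e_P} = \sigma}$ cover $Z_A$. Choose
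a finite subcover, given by $P_1, \ldots, P_m$, and put
$e = e_{P_1} \vee \cdots \vee e_{P_m}$ (with $e = 0$ if $Z_A$ is empty). At
any point of $Z_A$, all the $\wh{e_{P_j}}$ are at most $\sigma$ and one of
them equals $\sigma$. Hence $\wh{e} = \sigma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The two-point lemma} \label{twopoints}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We compare the values of $\sigma$ at $P$ and at $Q$ modulo the ideal that
$P$ and $Q$ generate.

\begin{proof}[Proof of lemma \ref{twopoint}]
Write $\sigma(P) = [b]_P$ and $\sigma(Q) = [c]_Q$, and let
$$
R = \{x \in A \mid [x]_Q \leq [p]_Q \text{ for some } p \in P\}.
$$
This is an ideal, since $\oplus$ is monotone and $P$ is closed under it. It
contains $P$ (take $p = x$) and $Q$ (take $p = 0$).

We claim that $b \ominus c \in R$. This is trivial if $R = A$. Otherwise $R$
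is prime by \ref{ideals}~(\ref{primedef}). By \ref{open}, it then lies in the
neighborhood $\tv{\wh{b} = \sigma}$ of $P$ and in the neighborhood
$\tv{\wh{c} = \sigma}$ of $Q$. Thus $[b]_R = \sigma(R) = [c]_R$, which gives
the claim.

So there is $p \in P$ with $[b]_Q \ominus [c]_Q \leq [p]_Q$. Put
$a = b \ominus p$. Then $[a]_Q \leq [c]_Q$ by \ref{rules}~(\ref{exchange}),
and $[a]_P = [b]_P$ because $[p]_P = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The compactness lemma} \label{compacts}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of lemma \ref{compact}]
Regard the subsets of $A$ as the points of the compact product space
$\{0,1\}^A$. Each instance of the conditions
\ref{ideals}~(\ref{idealdef}),~(\ref{primedef}) defining a prime ideal
involves at most three coordinates, so it defines a closed set. So does the
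condition $a \in P$. Hence $W_a$ is closed, and thus compact, in the product
topology. Every $W_b$ is open in the topology that the product induces on
$Z_A$, so the coZariski topology is coarser, and $W_a$ is compact for it too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lemmas of Dubuc and Poveda} \label{consequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The gluing property on which \cite{DP} bases the theorem can now be obtained
as a consequence.

\begin{proposition} \label{extension}
A continuous section $\sigma$ of $\pi$ over a compact open set
$U \subset Z_A$ is the restriction of $\wh{e}$ for some $e \in A$.
\end{proposition}
\begin{proof}
The subsets $\tv{\wh{a} = \sigma}$ and $\tv{\wh{a} \leq \sigma}$ of $U$ are
open, as in \ref{open}~b). For $P, Q \in U$, the ideal $R$ of section
\ref{twopoints} is $A$ or belongs to $U$, by \ref{open}~a). So the two-point
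lemma holds for $\sigma$, and the last two paragraphs of the proof of
\ref{main} apply with $U$ in place of $Z_A$.
\end{proof}

\begin{corollary}[pushout-pullback lemma, \cite{DP} 3.11]
If $b_1, b_2 \in A$ are congruent modulo $(a_1 \vee a_2)$, there is
$b \in A$ congruent to $b_i$ modulo $(a_i)$ for $i = 1, 2$. It is unique
modulo $(a_1 \wedge a_2)$.
\end{corollary}
\begin{proof}
By \ref{chang}, two elements $x, y$ are congruent modulo $(a)$ exactly when
$\wh{x} = \wh{y}$ on $W_a$. As the fibers are chains,
$W_{a_1} \cap W_{a_2} = W_{a_1 \vee a_2}$ and
$W_{a_1} \cup W_{a_2} = W_{a_1 \wedge a_2}$. So there is exactly one
continuous section over the compact open set $W_{a_1 \wedge a_2}$ which
equals $\wh{b_i}$ on $W_{a_i}$ for $i = 1, 2$. Apply \ref{extension} to it.
\end{proof}

Besides the content of lemma \ref{compact}, \cite{DP} 3.8 asserts the
following.

\begin{proposition}
The space $Z_A$ is sober.
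\end{proposition}
\begin{proof}
Let $C$ be a nonempty irreducible closed set, and let $P$ be the union of the
ideals in $C$. Then $a \in P$ exactly when $W_a$ meets $C$. If $W_a$ and
$W_b$ meet $C$, so does $W_a \cap W_b = W_{a \oplus b}$, by irreducibility.
Thus $P$ is closed under $\oplus$, and it inherits the other conditions for a
prime ideal from the members of $C$. Every basic neighborhood of $P$ meets
$C$, so $P \in C$. Every $Q \in C$ is in the closure of $\{P\}$ by
\ref{open}~a). Hence $P$ is a generic point of $C$. It is the only one,
because the sets $W_a$ distinguish points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix. Existence of prime ideals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The argument here is the classical one (\cite{Ch}; \cite{COM} 1.2.13,
1.2.14).

\begin{proof}[Proof of proposition \ref{chang}]
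By Zorn's lemma, take $P$ maximal among the ideals which contain $J$ and omit
$a$. Since $a \leq 1$, we have $1 \notin P$. Suppose that for some $x, y$
neither $u = x \ominus y$ nor $v = y \ominus x$ lies in $P$.

The elements which are below $p \oplus nu$ for some $p \in P$ and $n \geq 1$
form an ideal strictly larger than $P$, so $a$ is among them. The same holds
for $v$. Enlarging $p \in P$ and $n$ so that they serve in both cases, we get
$a \leq p \oplus nu$ and $a \leq p \oplus nv$. By
\ref{rules}~(\ref{exchange}) and (\ref{disjoint}),
$$
a \ominus p \;\leq\; nu \wedge nv \;=\; 0.
$$
Then $a \leq p$, so $a \in P$, a contradiction. Hence $P$ is prime.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} Baker K. A., Pixley A. F., \textsl{Polynomial interpolation and
the Chinese remainder theorem for algebraic systems}, Math. Z. 143 (1975).

\bibitem{BKW} Bigard A., Keimel K., Wolfenstein S., \textsl{Groupes et
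anneaux r\'eticul\'es}, Lecture Notes in Mathematics 608, Springer (1977).

\bibitem{Cam} Campercholi M., \textsl{Global representations of algebras with
a near-unanimity term}, arXiv:2609.01445 (2026).

\bibitem{CMZ} Castiglioni J. L., Menni M., Zuluaga Botero W. J., \textsl{A
representation theorem for integral rigs and its applications to residuated
lattices}, arXiv:1510.06332 (2015).

\bibitem{Ch} Chang C. C., \textsl{A new proof of the completeness of the
{\L}ukasiewicz axioms}, Trans. Amer. Math. Soc. 93 (1959).

\bibitem{COM} Cignoli R., D'Ottaviano I., Mundici D., \textsl{Algebraic
Foundations of Many-valued Reasoning}, Trends in Logic 7, Kluwer (2000).

\bibitem{DP} Dubuc E. J., Poveda Y. A., \textsl{Representation theory of
mv-algebras}, Ann. Pure Appl. Logic 161 (2010), 1024--1046. Statements are
numbered as in arXiv:0809.1187.

\bibitem{DP2} Dubuc E. J., Poveda Y. A., \textsl{A simple proof of McNaughton
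theorem}, arXiv:1107.4641 (2011).

\bibitem{FL} Ferraioli A. R., Lettieri A., \textsl{Representations of
MV-algebras by sheaves}, Math. Log. Quart. 57 (2011), 27--43.

\bibitem{GG} Gehrke M., van Gool S. J., \textsl{Sheaves and duality}, J. Pure
Appl. Algebra 222 (2018), 2164--2180.

\bibitem{GGM} Gehrke M., van Gool S. J., Marra V., \textsl{Sheaf
representations of MV-algebras and lattice-ordered abelian groups via
duality}, J. Algebra 417 (2014), 290--332.

\bibitem{GV} Gramaglia H., Vaggione D., \textsl{Birkhoff-like sheaf
representation for varieties of lattice expansions}, Studia Logica 56 (1996).

\bibitem{Ho} Hochster M., \textsl{Prime ideal structure in commutative
rings}, Trans. Amer. Math. Soc. 142 (1969), 43--60.

\bibitem{K} Kakutani S., \textsl{Concrete representation of abstract
(M)-spaces}, Ann. of Math. 42 (1941).

\bibitem{Mar} Marra V., \textsl{The Chinese Remainder Theorem for strongly
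semisimple MV-algebras and lattice-groups}, arXiv:1306.3340 (2013).

\bibitem{Sch} Schwartz N., \textsl{Sheaves of abelian l-groups}, Order 30
(2013).

\bibitem{St} Stone M. H., \textsl{The generalized Weierstrass approximation
theorem}, Math. Mag. 21 (1948).

\bibitem{V} Vaggione D., \textsl{Infinitary Baker--Pixley theorem}, Algebra
Universalis 79 (2018).

\bibitem{Y} Yang Y. C., \textsl{$\ell$-groups and B\'ezout domains}, Ph.D.
thesis, Universit\"at Stuttgart (2006).

\end{thebibliography}
\end{document}
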